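\documentclass[prd, aps, twocolumn, floatfix, nofootinbib]{revtex4}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dd}{{\mathrm d}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Four-dimensional de Sitter space fits inside a finite-energy Glauber-Sudarshan state of M-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a region of four-dimensional de Sitter space of any size is contained in a finite-energy Glauber-Sudarshan state over a supersymmetric solitonic background. We work semiclassically, in eleven-dimensional supergravity with its one-loop Casimir energy. The background is a single wrapped fivebrane in the maximally supersymmetric four-dimensional Minkowski vacuum. The de Sitter region is a new ${\rm dS}_4\times\mathbb{T}^7$ solution with one unit of flux, a constant Newton's constant and a computed vacuum energy. We prove that the two are joined by smooth initial data that solve all the constraints, with no change of topology, spin structure or flux class, and with an energy that does not depend on the size of the region. The de Sitter solution is a saddle, and we estimate that it survives its own quantum fluctuations for about a Hubble time.
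\end{abstract}

\maketitle

Whether string theory contains four-dimensional de Sitter (dS) space is still disputed \cite{kklt,oosv}, since classical supergravity forbids it \cite{nogo} and the corrections that might allow it are hard to control. Brahma, Dasgupta and Tatar \cite{bdt} proposed that dS should be sought as a Glauber-Sudarshan {\it state}, obtained by displacing a supersymmetric solitonic background. The proposal has since been developed through path integrals, resummation and the Wheeler-DeWitt equation \cite{bdt2}, and most recently through bootstrap equations for the displacement \cite{boot}. In these works the corrections that support dS enter as series whose coefficients are not computed and, as far as we know, no finite-energy displacement that solves the constraints has been exhibited. The coherent states of \cite{dvali} assume a cosmological constant as their source. A separate line of work obtains dS from the computable Casimir energy of M-theory \cite{dst,bm}, and has led to an explicit ${\rm dS}_4$ saddle on $\mathbb{T}^7/\mathbb{Z}_8$ \cite{abm} and to a proposed minimum \cite{frontier}. Those are non-supersymmetric compactifications in their own right, and are not constructed as states over a supersymmetric background. Finally, Sen \cite{sen} has placed arbitrarily large regions of one vacuum inside another, but these regions are flat and lie on the same moduli space. In this work we construct a dS state in which the background, the quantum correction and the displacement are all specified, and the constraints are solved everywhere.

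We use the flat slicing and the time interval of \cite{bdt}, and look for the configuration
\begin{align}\label{ds}
\dd s^2&=\frac{-\dd t^2+\dd{\bf x}^2}{H^2t^2}+L^2\dd\theta^2+\xi^2L^2\dd z^2,\nonumber\\
G&=(2\pi\ell)^3\,\dd\theta^1\wedge\dd\theta^2\wedge\dd\theta^3\wedge\dd\theta^4,
\end{align}
with $-1/H\le t<0$. The coordinates $\theta\in\mathbb{T}^4$ and $z\in\mathbb{T}^3$ have unit periods. Fermions are antiperiodic along each $\theta^i$ and periodic along each $z^a$. The Lagrangian is $(R-\frac12|G|^2)/2\kappa^2$ plus the Chern-Simons term, with $2\kappa^2=(2\pi)^8\ell^9$, so that \eqref{ds} carries one flux quantum. The only quantum correction we keep is the flat-space Casimir stress of the supergravity multiplet on the torus. This is the approximation of \cite{bm,abm}. Our proofs concern the resulting equations, and we estimate the omitted terms afterwards.

Does \eqref{ds} solve these equations? On a torus with lattice vectors $v$, a massless boson has energy density $-\frac12\Gamma(\frac{11}{2})\pi^{-11/2}\sum_{v\ne0}|v|^{-11}$. A fermion contributes with the opposite sign, each term being weighted by its periodicity along $v$ \cite{bm}. With 128 states of each kind, only the antiperiodic vectors survive. The total energy density is therefore $\rho=\rho_F-\rho_C$, where
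\begin{gather}
\rho_F=\frac{|G|^2}{4\kappa^2}=\frac{1}{8\pi^2\ell^3L^8},\qquad
\rho_C=\frac{3780}{\pi^5}\frac{Z(\xi)}{L^{11}},\label{rho}\\
Z(\xi)=\sum_{n\in\mathbb{Z}^4,\ n^2\,{\rm odd}}\ \sum_{m\in\mathbb{Z}^3}\left(n^2+\xi^2m^2\right)^{-11/2}.\nonumber
\end{gather}
The flux is closed and co-closed, and $G\wedge G=0$. No current for the three-form is induced, since it would be odd under the symmetry that inverts $\theta$, $z$ and $x^1$. Reflections of the lattice remove the off-diagonal stresses. The pressure along a circle of length $L_i$ is $-\partial(L_i\rho)/\partial L_i$, and the Einstein tensor is $-3H^2g$ along dS and $-6H^2g$ along the torus. The Einstein equations thus become $3H^2=\kappa^2\rho$ and $L_i\,\partial\rho/\partial L_i=\rho$ for each $i$. By permutation symmetry it suffices to impose the sum of the latter over all seven circles, which is $-8\rho_F+11\rho_C=7\rho$, and the sum over the three periodic circles. This gives
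\begin{equation}\label{eom}
\rho_C=\frac56\rho_F,\qquad -\frac{\xi Z'}{Z}=\frac35,\qquad H^2=\frac{|G|^2}{72}.
\end{equation}

Only the middle equation is non-trivial. At $\xi=1$, the numbers of terms in $Z$ with $n^2+m^2=1,\dots,6$ are $8,48,128,256,480,736$, and they contribute less than $9.6$. The number with $n^2+m^2=j$ is at most the number of ways of writing $j$ as a sum of eight squares, which by Jacobi's formula is at most $16\zeta(3)j^3<20j^3$. The remaining terms therefore contribute less than $20\int_6^\infty j^{-5/2}\dd j<1$, and $Z(1)<10.6$. Keeping only the terms with $n^2=1$ and $m^2=1,2$, we also have
\begin{equation}
-Z'(1)>11\left(48\cdot2^{-13/2}+192\cdot3^{-13/2}\right)>7.5 .
\end{equation}
Hence $-\xi Z'/Z>3/5$ at $\xi=1$. As $\xi\to\infty$ this ratio tends to zero, because $Z>8$ while $-\xi Z'$ is at most eleven times the sum of the terms with $m\neq0$. So a root exists, and we take the first one above $\xi=1$. Up to that root $Z\le Z(1)\xi^{-3/5}$, which gives $1<\xi<1.6$ and $8<Z<10.6$. The other equations in \eqref{eom} then yield
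\begin{gather}
L^3=\frac{36288\,Z}{\pi^3}\,\ell^3,\qquad 21<\frac{L}{\ell}<23.2,\label{numbers}\\
\epsilon\equiv|G|^2L^2=72H^2L^2=\left(\frac{\pi^6}{4536\,Z}\right)^2<7.1\times10^{-4}.\nonumber
\end{gather}
The four-dimensional Planck mass $M_4^2=\xi^3L^7/\kappa^2$ is constant, and the vacuum energy in Planck units is $3H^2/M_4^2<4.4\times10^{-11}$. The balance of flux against Casimir energy is the mechanism of \cite{bm}, whose simplest example is ${\rm dS}_7\times\mathbb{T}^4$. What \eqref{eom} adds is that it works in four dimensions on a torus with no quotient. This matters here because a torus is easy to embed in a supersymmetric background.

Our background is M-theory on a cubic seven-torus of side $\lambda$, with periodic fermions, containing one wrapped fivebrane \cite{guven}:
\begin{align}\label{sol}
\dd s^2&=h^{-1/3}\left(-\dd t^2+\dd w^2+\lambda^2\dd z^2\right)+h^{2/3}\dd y^2,\nonumber\\
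G_0&=\ast_y\dd h,\qquad h=1+\sum_k\frac{\pi\ell^3}{|y-y_k|^3}.
\end{align}
Here $w\in\mathbb{T}^2$ and $y\in Y=\mathbb{R}^3\times\mathbb{T}^2$, and the $y_k$ are the images of the brane position $y=0$. We write $y_\perp$ for the component of $y$ in $\mathbb{R}^3$. This soliton preserves sixteen supercharges and approaches four-dimensional Minkowski space. Its spatial slice is $\Sigma={\cal B}\times\mathbb{T}^3$, with the seven-dimensional base ${\cal B}=\mathbb{T}^2\times(Y\setminus\{0\})$.

By a Glauber-Sudarshan state we mean a semiclassical wave packet whose center is obtained from \eqref{sol} by shifting the canonical variables on $\Sigma$, and whose short-wavelength modes are in the adiabatic vacuum of the shifted geometry. The shift cannot be arbitrary. At leading order the state is physical only if its center obeys the constraints. For a metric $g$, an extrinsic curvature $K$ and a purely magnetic flux, these are
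\begin{gather}
R+(\tr K)^2-|K|^2=\tfrac12|G|^2-2\kappa^2\rho_C,\nonumber\\
\nabla^j\left(K_{ij}-g_{ij}\tr K\right)=0,\quad \dd G=0,\quad G\wedge G=0.\label{con}
\end{gather}
In our data the antiperiodic torus will be flat wherever it is small. There $\rho_C$ is given by \eqref{rho}, and we switch it off smoothly once the torus has grown to the size $1/H$, where it is negligible.

Our main result is the following. {\it Fix $0<\alpha\le1$. For every sufficiently large $\lambda$ and every $R_0>0$, there is a smooth solution of \eqref{con} on $\Sigma$, with the spin structure of \eqref{sol} and with $G=G_0+\dd\,\delta C$ for a compactly supported $\delta C$, such that (a) on a region $B^3\times\mathbb{T}^7$ the data and the spin structure are those of \eqref{ds} at $t=-1/H$, $|{\bf x}|\le R_0$; (b) the data approach those of \eqref{sol} both at infinity and at the brane; and (c) the ADM energy is independent of $R_0$ and obeys}
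\begin{equation}\label{energy}
0\le E-E_{\rm soliton}\le\frac{48\pi}{5}\frac{\alpha\lambda^8}{\kappa^2}.
\end{equation}
Three questions have to be answered. First, a displacement cannot change the manifold, the spin structure or the flux class, so how can \eqref{ds} be reached from \eqref{sol} at all? Secondly, what matter is available to satisfy the constraints in between? Thirdly, how can the two geometries be joined without Planckian curvature?

The answer to the first question is that the $\mathbb{T}^4$ of \eqref{ds} is not one of the tori at infinity: it {\it surrounds the fivebrane}. Rotating $\mathbb{T}^{n-1}$, placed in a half-space of $\mathbb{R}^n$, about the boundary of that half-space embeds $\mathbb{T}^n$ in $\mathbb{R}^{n+1}$. We may therefore choose a hypersurface $N\cong\mathbb{T}^4$ in a ball of $Y$, at fixed $w$, which encloses $y=0$ and has a fixed shape in the coordinates $y/\lambda$. By Gauss' law it carries one unit of flux. Its normal bundle in ${\cal B}$ is framed by the normal in $Y$ and the two $w$ directions, so it has a neighborhood $B^3\times\mathbb{T}^4$. This $B^3$ will become the space of the dS universe. If the framing is rotated through $2\pi$ as $\theta^i$ goes around its circle, the periodicity of spinors along that circle is reversed, as in twisted Kaluza-Klein reductions \cite{dggh}. We choose the framing that makes all four circles antiperiodic. The $z$ circles remain periodic. Thus $B^3\times\mathbb{T}^4\times\mathbb{T}^3\subset\Sigma$ has exactly the topology, flux and spin structure of \eqref{ds}.

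For the second question we use the shape of $\mathbb{T}^3$. All our data have the form
\begin{equation}\label{ansatz}
g=g_{\cal B}+b^2\dd z^2,\qquad K=K_0+\Pi\,b^2\left(\dd z_1^2-\dd z_2^2\right),
\end{equation}
where $g_{\cal B}$, $b$, $\Pi$, $K_0$ and $G$ are tensors on ${\cal B}$. Then $G\wedge G=0$, since ${\cal B}$ has dimension seven. The term with $\Pi$ is traceless. It is also divergence-free for {\it any} function $\Pi$, because its divergence is proportional to its trace times $\nabla\ln b$. It therefore drops out of the momentum constraint, and the Hamiltonian constraint becomes
\begin{equation}\label{slack}
W\equiv R+(\tr K_0)^2-|K_0|^2-\tfrac12|G|^2+2\kappa^2\rho_C=2\Pi^2 .
\end{equation}
Wherever $W>0$ this simply defines a smooth $\Pi>0$. So we may deform the geometry freely as long as we preserve the inequality $W>0$, and no matter beyond the metric itself is needed.

The third question takes four steps: we build an exterior, a neck, an interior, and a tube that joins the last two. In the exterior we set $K_0=0$, keep $G_0$ and $b=\lambda h^{-1/6}$, and multiply the soliton metric on ${\cal B}$ by $\varphi^{4/5}$. The scalar curvature of \eqref{ansatz} is $R_{\cal B}-6\Delta b/b-6|\nabla b|^2/b^2$, and that of the soliton is $\frac12|G_0|^2=\frac12h^{-2/3}|\partial\ln h|^2$. The conformal transformation law in seven dimensions then gives $W=\varphi^{-9/5}h^{-2/3}P[\varphi]$, with
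\begin{align}\label{P}
P[\varphi]={}&-\tfrac{24}{5}\left(h\,\partial_w^2\varphi+\partial_y^2\varphi+\tfrac14\,\partial\ln h\cdot\partial\varphi\right)\nonumber\\
&+\tfrac12|\partial\ln h|^2\left(\varphi-\varphi^{-7/5}\right).
\end{align}
We solve $P[\varphi]=s^2/\lambda^2$. Here $s\ge0$ is a fixed smooth function of $(w,y)/\lambda$, compactly supported away from the brane and positive near $N$. The corresponding $\Pi$ is smooth and compactly supported. The constant $1$ is a subsolution. For a supersolution, take
\begin{equation}
\varphi_+=1+h^{-1/8}u,\qquad u=\alpha\left(1+|y_\perp|^2/\lambda^2\right)^{-1/2}.
\end{equation}
Since $h$ is harmonic, the bracket in the first line of \eqref{P} equals $h^{-1/8}(\partial_y^2u+\frac{7}{64}|\partial\ln h|^2u)$. Since $1\le\varphi_+\le2$, we have $\varphi_+-\varphi_+^{-7/5}\ge\varphi_+-\varphi_+^{-1}\ge\frac32h^{-1/8}u$. The coefficient of $h^{-1/8}|\partial\ln h|^2u$ in $P[\varphi_+]$ is thus at least $\frac34-\frac{21}{40}>0$, and
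\begin{equation}
P[\varphi_+]\ge\frac{72\,\alpha}{5\lambda^2}\,h^{-1/8}\left(1+|y_\perp|^2/\lambda^2\right)^{-5/2}.
\end{equation}
On the support of $s$ we have $h=1+{\cal O}(\ell^3/\lambda^3)$. Hence one sufficiently small choice of $s$ makes $P[\varphi_+]\ge s^2/\lambda^2$ for all large $\lambda$. Monotone iteration \cite{sattinger} solves the Dirichlet problem $\varphi=1$, with $1\le\varphi\le\varphi_+$, on each of an exhausting sequence of compact domains. Interior elliptic estimates let us pass to a smooth solution on ${\cal B}$ with the same bounds.

These bounds give $\varphi-1={\cal O}(|y|^{3/8})$ at the brane and $\varphi-1\le\alpha\lambda/|y_\perp|$ at infinity, which is (b). Interior estimates on balls of radius $|y_\perp|/2$ in the covering space give $\partial^k\varphi={\cal O}(|y_\perp|^{-1-k})$. By \eqref{P} the flat Laplacian of $\varphi$ is then ${\cal O}(|y_\perp|^{-4})$. The torus average of $\varphi$ is therefore $1+c/|y_\perp|+o(1/|y_\perp|)$, with $0\le c\le\alpha\lambda$. The ADM integrand changes by $-\frac{24}{5}\partial\varphi/\partial|y_\perp|$, so $E-E_{\rm soliton}=48\pi c\lambda^7/5\kappa^2$. All further changes are confined to a neighborhood of $N$, and this proves (c).

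Next comes the neck, for which we measure lengths in units of $\lambda$. It suffices to treat a subsequence of any given sequence $\lambda\to\infty$. By the uniform bounds and elliptic estimates, we may then assume that $\varphi$ converges smoothly near $N$ to some $\varphi_\infty$ with $-\frac{24}{5}\partial^2\varphi_\infty=s^2$. The limiting metric on ${\cal B}$, which is $\varphi_\infty^{4/5}$ times the flat one, has scalar curvature $R_\infty>0$ there. Using a cutoff function, we replace the metric close to $N$ by this limit, and $b$ by its limiting constant. We also replace $G_0$ there by the flux in \eqref{ds}, pulled back from $N$. The two fluxes have the same period, so their difference is exact near $N$, and cutting off its primitive defines $\delta C$. In our units the change in the metric tends to zero and $|G|^2={\cal O}(\ell^6/\lambda^6)$. So $W$ stays positive for large $\lambda$, and the same is true after any further $\lambda$-independent deformation that keeps the scalar curvature positive.

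The deformation we need is that of Gromov and Lawson \cite{gl}, which we derive in the form required here. Write the limiting metric as $\dd q^2+g_q$, where $q$ is the distance from $N$ and $g_q$ is a metric on $N\times S^2$. Let $A=\frac12g_q^{-1}\partial_qg_q$, and let $g_N$ be the metric induced on $N$. In Fermi coordinates, after rescaling by $q^{-2}$, the metric $g_q$ differs from $g_N+q^2\dd\Omega^2$ by ${\cal O}(q)$ together with its derivatives. Both metrics, and all their convex combinations, therefore have scalar curvature $2/q^2+{\cal O}(1/q)$. Also $\tr A=2/q+{\cal O}(1)$. Choose $q_2$ so small that these curvatures exceed $7/(4q^2)$, and $0<\tr A<3/q$, for $q\le q_2$.

Any metric $\dd\chi^2+g_\chi$ has scalar curvature
\begin{equation}\label{slice}
R(g_\chi)-2\,\partial_\chi\tr A_\chi-(\tr A_\chi)^2-|A_\chi|^2,
\end{equation}
where $A_\chi=\frac12g_\chi^{-1}\partial_\chi g_\chi$. Applying this both to $\dd q^2+g_q$ and to $\dd\chi^2+g_{q(\chi)}$, we find for the latter
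\begin{equation}\label{neck}
R=q'^2R_\infty+(1-q'^2)R(g_q)-2q''\,\tr A .
\end{equation}
Take $q'^2=1-\eta(q)$, so that $2q''=-\dd\eta/\dd q$. We choose $\eta=\sqrt{q_0/q}$ for $q\le q_2/2$, cut off smoothly so that it vanishes near $q_2$. In the cutoff region $\eta\to0$ in $C^1$ as $q_0\to0$, so $R>0$ there for small $q_0$. For $q\le q_2/2$ the last two terms of \eqref{neck} exceed $\eta(\frac74-\frac32)/q^2>0$. At $q=q_0$ the function $q(\chi)$ has a minimum, with $q''=1/(4q_0)$. Just past the minimum we {\it flatten} it: we replace $q$ by $\Phi(q)$, where $\Phi$ is smooth and concave, equals the identity at first, and is constant afterwards. This raises neither $q'^2$ nor $q''$. If it is done in a short enough interval, $q'$ stays small and $q$ stays close to $q_0$, so \eqref{neck} remains positive. The exterior now ends in a cylinder with cross-section $g_{q_1}$, where $q_1$ is close to $q_0$.

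The interior is the product of the torus and flux of \eqref{ds} with a spherically symmetric geometry $\dd\chi^2+r(\chi)^2\dd\Omega^2$. We return to physical units, and take $K_0={\rm diag}(k,U/r,U/r)$ in an orthonormal frame of this geometry. The momentum constraint is $U'=kr'$. By \eqref{eom} we have $\frac12|G|^2=36H^2$ and $2\kappa^2\rho_C=30H^2$, so that
\begin{equation}\label{Wint}
W=\frac{2(1-r'^2-2rr'')}{r^2}+\frac{4kU}{r}+\frac{2U^2}{r^2}-6H^2 .
\end{equation}
Begin with $r=\chi$, $k=U'$ and $U=\sqrt{H^2r^2+2m(r)/r}$. Then $W=4r^{-2}\,\dd m/\dd r$, and \eqref{slack} holds if $\dd m/\dd r=r^2\Pi^2/2$ with $m(0)=0$. Let $\Pi\ge0$ be a smooth bump supported in $R_0<r<R_0+1/H$, normalized so that the final mass is $m_0=12/(125H)$. For $r\le R_0$ the metric is flat and $K_0$ is $H$ times this metric, which is (a).

Beyond the bump, the data are those of a Painlev\'e-Gullstrand slice of Schwarzschild-de Sitter space. Its metric function $1-H^2r^2-2m_0/r$ vanishes at $r_b=1/(5H)$ and at $r_c<1/H$. Our slice therefore lies in the expanding region $r>r_c$, which is the quadrant ${\cal U},{\cal V}>0$ of Kruskal coordinates about the cosmological horizon. We label these so that ${\cal V}$ increases outwards along the slice. Any continuation along which ${\cal U}$ is a strictly decreasing function of ${\cal V}$, with non-zero slope, is spacelike. It automatically satisfies the momentum constraint and $W=0$. We continue across ${\cal U}=0$ and merge smoothly with the ray ${\cal U}=-{\cal V}$, which is a slice of constant time in the adjacent static region. On this ray $K_0=0$ and
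\begin{equation}\label{static}
r'^2=1-H^2r^2-2m/r,
\end{equation}
with $m=m_0$. The radius decreases to the throat $r_b$ and then increases again, with $r''>0$.

If $m$ is allowed to depend on $r$ in \eqref{static}, then \eqref{Wint} again gives $W=4r^{-2}\,\dd m/\dd r$. Shortly after the throat we can therefore turn on a small smooth $\Pi$, and obtain an interval on which $W$, $r'$ and $r''$ are all positive and $r<2/(9H)$. There we flatten $r$ with a concave function as before. This raises none of $r$, $r'^2$ and $rr''$, so $W$ stays positive by \eqref{Wint}. The interior thus ends in a cylinder whose sphere has a radius $r_1<2/(9H)$.

It remains to join the two cylinders, whose cross-sections are both $S^2\times\mathbb{T}^4\times\mathbb{T}^3$ with the same flux. Suppose their metrics are connected by a path along which the scalar curvature exceeds $\frac12|G|^2$. If the path is traversed smoothly over a length $S$, the extra terms in \eqref{slice} are ${\cal O}(S^{-2})$. Since $\rho_C\ge0$, we then have $W>0$ for large $S$. Starting from the interior, such a path is the following. (i) Enlarge the seven-torus uniformly until $\mathbb{T}^4$ has side $\lambda$. The flux is diluted, so $\frac12|G|^2\le36H^2<2/r_1^2$. (ii) Interpolate linearly to the torus metric $\lambda^2(g_N+\dd z^2)$. Its curvature is ${\cal O}(\lambda^{-2})$ and $|G|^2={\cal O}(\lambda^{-8})$, and both are small compared with $2/r_1^2$. (iii) Enlarge the sphere to radius $\lambda q_1$. The scalar curvature stays above $7/(4\lambda^2q_1^2)$. (iv) Interpolate linearly from $\lambda^2(g_N+q_1^2\dd\Omega^2)$ to $\lambda^2g_{q_1}$, where the same bound holds. The order is important: the torus is made large {\it before} it is bent, which is why no Planckian curvature arises.

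The interior and the tube together form $B^3\times\mathbb{T}^4\times\mathbb{T}^3$, attached by the chosen framing in place of a neighborhood of $N\times\mathbb{T}^3$. The manifold is therefore still $\Sigma$, with its original spin structure and flux class. In every region, $\Pi$ either was prescribed as a smooth non-negative function or is given by $\sqrt{W/2}$ with $W>0$. This completes the proof.

We can now write down the displacement. Let $\sigma=(\delta g,\delta\pi,\delta C,\delta p)$ be the difference between the canonical variables of these data and those of \eqref{sol}, where $\pi$ and $p$ are the momenta conjugate to $g$ and $C$. The operator
\begin{equation}\label{D}
\mathbb{D}(\sigma)=\exp\, i\!\int_\Sigma\left(\delta\pi\cdot{\bf g}-\delta g\cdot\boldsymbol{\pi}+\delta p\cdot{\bf C}-\delta C\cdot{\bf p}\right)
\end{equation}
has a Hermitian generator, in contrast to the non-unitary operator of \cite{bdt}. By the canonical commutation relations alone, it shifts every canonical variable by the corresponding component of $\sigma$. The adjustment of the short-wavelength modes changes the width of the wave packet and leaves its center fixed. The mean fields then evolve by the supergravity equations with the Casimir source. In the domain of dependence of region (a) their solution is \eqref{ds}, so in this approximation
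\begin{equation}\label{vev}
\langle{\bf g}_{\mu\nu}\rangle_\sigma=\frac{\eta_{\mu\nu}}{H^2t^2},\qquad |{\bf x}|<R_0-\frac1H,\quad -\frac1H\le t<0,
\end{equation}
with $H$ given by \eqref{numbers}. Supersymmetry is broken by the state, while the theory and its boundary conditions remain supersymmetric. Two ingredients of \cite{bdt} turn out to be necessary for \eqref{ds}. Without the quantum correction it is excluded by \cite{nogo}. Without a flux-carrying background, $G$ would be exact and could not have a period on $\mathbb{T}^4$. The third ingredient, a time-dependent internal space, is not needed in the dS region.

The energy is independent of $R_0$ because that region lies behind the minimal surface at $r_b$, hidden from a distant observer. Such geometries are familiar from \cite{fg,fhmmrs}, and we do not claim that this one can be prepared from a non-singular past. Gluing theorems for the constraints are also well known \cite{imp}, including in codimension three \cite{mazzieri}. The new feature here is that the gluing replaces one compactification by another, with a different flux and different fermion periodicities, without changing $\Sigma$.

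How large are the terms we have omitted? Here we have estimates, not proofs. In the dS region, power counting shows that the effect of the flux and curvature on the one-loop determinant, and the two-loop terms, are of relative order $\epsilon$. Higher-derivative terms are smaller still, and membrane instantons have action at least $L^3/4\pi^2\ell^3>230$. In the gluing region the curvature radii are of order $1/H$ or larger, so the corrections there are no worse. The core of the fivebrane is Planckian, but $\varphi\to1$ there and the perturbation can be made as small as we like by lowering $\alpha$. The control over \eqref{ds} is nevertheless numerical and not parametric, in agreement with \cite{abcv}. Indeed $L$ is only between $4.4$ and $4.9$ in units of $\kappa^{2/9}$. As for the solutions of \cite{bm,abm}, loops of Planck-mass states could matter.

Finally we turn to the fluctuations. Deform the flat torus metric by $e^{2X}$, with $X$ a symmetric matrix. The four-dimensional kinetic term is $-\frac12M_4^2\|\partial X\|^2$, where $\|X\|^2=\tr X^2+\frac12(\tr X)^2$. The Einstein-frame potential $V$ is proportional to $e^{-\tr X}\rho$. Along $X=a\mathbf{1}$ we have $V/V_0=6e^{-15a}-5e^{-18a}$, which gives a squared mass $-\frac{180}{7}H^2$. So the solution is a saddle, as \cite{bmnogo} requires.

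We can also bound the instability. Along any ray in $X$ the flux term is a positive sum of exponentials, and is therefore convex. The Casimir term of $V/V_0$ is $-5$ times a weighted average of $e^{f}$ over unit vectors $\hat v$, with $f=-\tr X-\frac{11}{2}\ln(\hat v\cdot e^{2X}\hat v)$. Each $f$ is concave along the ray, so $(e^f)''\le f'^2$ at the origin. There $f'=-\tr(JX)$ with $J=\mathbf{1}+11\hat v\hat v^T$, and the Cauchy-Schwarz inequality gives
\begin{equation}
f'^2\le\left[\tr J^2-\tfrac19(\tr J)^2\right]\|X\|^2=114\,\|X\|^2 .
\end{equation}
The lowest squared mass of the metric moduli thus lies between $-1710H^2$ and $-\frac{180}{7}H^2$. The fastest mode grows as $e^{\mu H\tau}$ in proper time $\tau$, where $\mu(\mu+3)$ is minus this squared mass in Hubble units, so $3.7<\mu<40$. Zero-point fluctuations of size $H/M_4$ then become of order one after roughly $\mu^{-1}\ln(M_4/H)$ e-folds, with $\ln(M_4/H)\approx13$. Although \eqref{vev} solves the mean-field equations all the way to $t\to0$, it describes the quantum state only for a period of the order of a Hubble time. This is well within the trans-Planckian censorship bound \cite{tcc}.

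To conclude, we have realized four-dimensional dS space as a Glauber-Sudarshan state over a supersymmetric soliton, in a form where (a) the quantum correction and the vacuum energy are computed, (b) all the constraints are solved on the spatial slice of the soliton itself, and (c) the energy is finite and independent of the size of the dS region. The construction is semiclassical, and it uses an M-theory background different from the type IIB background of \cite{bdt}. It does not establish the all-orders stability or the entropy proposed there; our state is in fact unstable. Whether a metastable dS compactification can be embedded in the same way remains open.

\end{document}
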